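\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Simultaneous communication with one noisy user}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent messages are to be broadcast with zero error to $r$ users, each of whom confuses
letters according to a graph. Call a user deterministic if this graph is a disjoint union of
cliques. We determine all feasible rate vectors, by a single-letter formula, when the graph of one
user is chordal or a cograph and the remaining users, any number of them, are deterministic.

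In particular, we settle the case of the complete graph on $k$ letters minus a clique on $d$
letters, paired with its complement. Weinstein proved that time sharing is optimal for
$d\le (k+1)/2$ and asked about larger $d$. We show that it is suboptimal for every $(k+1)/2<d<k$,
and give the optimal rates in closed form.

The general formula fails for some perfect graphs. For two users, one of them noiseless, it holds
in a wider class, and yields the $\rho$-capacity of all weakly chordal graphs and all
cocomparability graphs.
\end{abstract}

\section{Introduction}

Let $G_1,\ldots,G_r$ be graphs on an alphabet $\Sigma$ of size $k$, called the confusion graphs of
$r$ users. Two words of length $n$ are \emph{confusable} for user $i$ if in every coordinate their
letters are equal or adjacent in $G_i$. A \emph{scheme} for the vector $(m_1,\ldots,m_r)$ assigns a
word to each tuple of messages $(a_1,\ldots,a_r)$, $1\le a_i\le m_i$, so that words with different
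$a_i$ are never confusable for user $i$. A rate vector $(R_1,\ldots,R_r)$ is \emph{feasible} if it
is a limit of vectors $\frac1n(\log m_1,\ldots,\log m_r)$ of schemes. All logarithms are to base
$2$. A feasible vector is \emph{optimal} if no coordinate can be increased while the others are
kept fixed.

We follow the formulation of Weinstein \cite{W}. For $r=1$ the problem is that of finding the
Shannon capacity of a graph \cite{S}, so a complete answer can only be expected for restricted
graphs. If $G_i$ is a disjoint union of cliques, user $i$ in effect receives the clique $f_i(x)$
containing the transmitted letter $x$, and we call this user \emph{deterministic}. Our subject is
the case in which all users except user $1$ are deterministic.

\subsection{Initial Observations}

The set of feasible vectors is closed. It is convex, since two schemes can be concatenated
(\emph{time sharing}), and it is preserved by lowering a rate to any nonnegative value. The
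restriction imposed by user $1$ is best expressed in terms of sets of words. We write $G^n$ for the
strong power of $G$, whose edges are the confusable pairs of words.

\begin{definition}
Two sets of vertices of a graph \emph{touch} if they intersect or are joined by an edge. An
\emph{independent family} is a nonempty family of nonempty sets, no two of which touch.
\end{definition}

The next statement is immediate from the definition of a scheme.

\begin{prop}\label{p-family}
Given a scheme of length $n$, let $S_a$ be the set of words that it uses when the message of user
$1$ is $a$. Then $S_1,\ldots,S_{m_1}$ form an independent family in $G_1^n$.
\end{prop}

We pass between counting and entropy by the standard identity
\begin{equation}\label{e-gibbs}
\max_{\pi}\Big(H(\pi)+\sum_j\pi_j\log z_j\Big)=\log\sum_j z_j ,
\end{equation}
where the $z_j$ are positive and $\pi$ ranges over probability distributions.

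\subsection{Previous Results}

For a set $I$ of deterministic users put $f_I=(f_i)_{i\in I}$, and for a random letter $X$ put
$Y_I=f_I(X)$. The case in which every user is deterministic goes back to Marton \cite{M} and Pinsker
\cite{P}. We use it in the zero-error form given in \cite[Theorem 5]{W}.

\begin{theo}[\cite{P,W}]\label{t-pinsker}
If all users are deterministic, then a nonnegative vector $(R_1,\ldots,R_r)$ is feasible if and only
if there is a random letter $X$ such that $\sum_{i\in I}R_i\le H(Y_I)$ for every set $I$ of users.
\end{theo}

For two deterministic users, Qiu, Chen and Poor \cite{QCP} recently described this region
explicitly. Gelfand and Pinsker \cite{GP} solved the case of one noisy and one deterministic user
when a vanishing probability of error is allowed. For zero error their result is only an upper
bound.

Weinstein considered the following noisy user. Fix a set $\Sigma_d$ of $d\ge2$ letters, and let
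$G_{k,d}$ be the graph in which two letters are adjacent unless both belong to $\Sigma_d$. Its
complement is a disjoint union of $q=k-d+1$ cliques.

\begin{theo}[{\cite[Theorems 7 and 8]{W}}]\label{t-weinstein}
Let $r=2$, $G_1=G_{k,d}$ and $\alpha\in[0,1]$. If $G_2$ is empty, then
$(\alpha\log d,(1-\alpha)\log k)$ is optimal. If $G_2=\overline{G}_1$ and $d\le(k+1)/2$, then
$(\alpha\log d,(1-\alpha)\log q)$ is optimal.
\end{theo}

He asked whether the second assertion remains true for $d>(k+1)/2$, and he also solved all cases of
two users and three letters.

Hu and Shayevitz \cite{HS} studied an arbitrary graph $G_1$ together with an empty graph $G_2$. They
called the largest $R_1$ for which $(R_1,\rho)$ is feasible the \emph{$\rho$-capacity}
$C_\rho(G_1)$. Among other results, they computed it for disjoint unions of cliques, and bounded it
from below by independent families and from above by clique covers and, for regular graphs, by
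eigenvalues.

\subsection{Our Results}

Our first result answers Weinstein's question in the negative for every $d$ with $(k+1)/2<d<k$, and
gives the exact trade-off. (For $d=k$ the second user receives nothing.) For an integer $a\ge2$ let
\[
h_a(p)=-p\log p-(1-p)\log(1-p)+p\log(a-1).
\]
This function is concave on $[0,1]$. It increases strictly on $[0,1-1/a]$, from $0$ to its maximum
$\log a$.

\begin{theo}\label{t-explicit}
Let $(k+1)/2<d<k$, $q=k-d+1$, $G_1=G_{k,d}$ and $G_2=\overline{G}_1$. A nonnegative vector
$(R_1,R_2)$ is feasible if and only if, for some $p\in[0,1-1/q]$,
\[
R_1\le\log d-h_d(p)\qquad\mbox{and}\qquad R_2\le h_q(p).
\]
In particular, no vector $(\alpha\log d,(1-\alpha)\log q)$ with $0\le\alpha<1$ is optimal.
\end{theo}

Thus user $2$ can be served at full capacity while user $1$ still has a positive rate. For $k=4$ and
$d=3$, the vector $(\log3-\frac32,1)$ is feasible.

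Theorem \ref{t-explicit} is a special case of a general formula.

\begin{definition}\label{d-region}
Suppose that users $2,\ldots,r$ are deterministic. Consider a random pair $(T,X)$, where $T$ is an
independent family in $G_1$ and $X$ is a letter lying in a member of $T$. Denote this member by
$U$. Let $\RR$ be the set of nonnegative vectors $(R_1,\ldots,R_r)$ such that, for some distribution
of $(T,X)$ and all $I\subseteq\{2,\ldots,r\}$,
\begin{equation}\label{e-region}
\sum_{i\in I}R_i\le H(Y_I)\qquad\mbox{and}\qquad R_1+\sum_{i\in I}R_i\le H(U,Y_I\mid T).
\end{equation}
\end{definition}

There are finitely many pairs $(T,X)$, and the right-hand sides in \eqref{e-region} are continuous
concave functions of their distribution. Hence $\RR$ is compact and convex.

Recall that a graph is \emph{chordal} if it has no induced cycle of length at least $4$. It is a
\emph{cograph} if it can be built from single vertices by disjoint unions and complete joins.

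\begin{theo}\label{t-main}
Suppose that users $2,\ldots,r$ are deterministic.
\begin{enumerate}
\item[(i)] For any graph $G_1$, every vector in $\RR$ is feasible.
\item[(ii)] If $G_1$ is chordal or a cograph, then every feasible vector is in $\RR$.
\end{enumerate}
\end{theo}

Disjoint unions of cliques and the graphs $G_{k,d}$ are chordal, so Theorem \ref{t-main} is a common
extension of Theorems \ref{t-pinsker} and \ref{t-weinstein}. It also covers every graph $G_1$ on at
most four letters, since the only such graph that is not chordal is the cograph $C_4$.

Chordal graphs and cographs are perfect, and for $r=1$ the formula is correct for all perfect
graphs. It is natural to expect the same in general, but this is false.

\begin{prop}\label{p-counter}
For $r=2$ and a suitable deterministic second user, there are feasible vectors outside $\RR$ when
$G_1$ is the cycle $C_{10}$, and also when $G_1$ is the complement of a certain bipartite graph.
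\end{prop}

More can be said when the second user is noiseless. Let $B(G)$ be the graph whose vertices are the
nonempty connected sets of vertices of $G$, two sets being adjacent when they touch. Put
\[
\theta_\beta(G)=\max_T\sum_{S\in T}|S|^\beta ,
\]
where $T$ ranges over the independent families in $G$.

\begin{theo}\label{t-rho}
If $r=2$, $G_2$ is empty and $B(G_1)$ is perfect, then the set of feasible vectors is $\RR$, and
\[
C_\rho(G_1)=\min_{0\le\beta\le1}\big(\log\theta_\beta(G_1)-\beta\rho\big)
\qquad\mbox{for } 0\le\rho\le\log k .
\]
\end{theo}

A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at
least $5$. Cameron and Hell \cite{CH} showed that if $G$ is weakly chordal, or a cocomparability
graph, then so is $B(G)$. Both classes consist of perfect graphs, so Theorem \ref{t-rho} applies to
them. For these graphs the lower bound of \cite{HS}, optimized over independent families and
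combined with time sharing, is therefore exact.

\subsection{Organization}

The two parts of Theorem \ref{t-main} are proved in Sections \ref{s-lower} and \ref{s-upper}.
Section \ref{s-explicit} derives Theorem \ref{t-explicit} from them, and Section \ref{s-rho} treats
a noiseless second user. Section \ref{s-open} lists what remains open. Three lemmas used in Section
\ref{s-upper} are proved in Appendix \ref{a-lemmas}, and the examples of Proposition
\ref{p-counter} are in Appendix \ref{a-examples}.

\section{Announcing the families in advance - the lower bound}\label{s-lower}

If user $1$ knows an independent family containing the transmitted letter, then he can tell which
member contains it, and so he behaves like a deterministic user. We therefore transmit in blocks,
and let each block tell user $1$ the families used in the next one. Ahlswede, Bassalygo and Pinsker
\cite{ABP} used a device of this kind for codes correcting localized errors, where earlier segments
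describe a set covering the possible error positions in later ones.

\begin{proof}[Proof of Theorem \ref{t-main}(i)]
Let $(R_1,\ldots,R_r)$ and $(T,X)$ satisfy \eqref{e-region}. If $R_1=0$, apply Theorem
\ref{t-pinsker} to the other users. Otherwise $H(U\mid T)>0$, so user $1$ can distinguish some two
letters. Fix $0<\epsilon<R_1/3$.

Let $\Omega$ be the set of all sequences of $\ell$ pairs (family, letter) with a given empirical
distribution, chosen to tend to the distribution of $(T,X)$ as $\ell\to\infty$. Apply a function
$\psi$ of the pair to each entry of a uniformly random element of $\Omega$. The result is uniform on
a type class, and the logarithm of the size of this class is $\ell H(\psi(T,X))+o(\ell)$.

Consider an auxiliary channel with alphabet $\Omega$, in which user $1$ receives the sequence of
values of $(T,U)$, and user $i\ge2$ receives the sequence of values of $f_i(X)$. All its users are
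deterministic. Since $H(T,U,Y_I)=H(T)+H(U,Y_I\mid T)$, for large $\ell$ the rates
\[
\ell\,(R_1+H(T)-\epsilon)\quad\mbox{for user }1,\qquad
\ell\max(R_i-\epsilon,0)\quad\mbox{for user }i\ge2
\]
satisfy the conditions of Theorem \ref{t-pinsker} with the uniform distribution on $\Omega$. Fix
such an $\ell$, large enough that at most $2^{\ell(H(T)+\epsilon)}$ sequences of families occur in
$\Omega$.

We obtain auxiliary schemes whose words consist of $n$ pairs (family, letter), with $n$ arbitrarily
large. In them user $1$ has at least $2^{n(R_1+H(T)-2\epsilon)}$ messages, user $i\ge2$ has at least
$2^{n(R_i-2\epsilon)}$ messages, and the number $L$ of sequences of families that occur is at most
$2^{n(H(T)+\epsilon)}$. An auxiliary message of user $1$ can therefore hold one of
$\lfloor2^{n(R_1-3\epsilon)}\rfloor$ actual messages together with one of these $L$ sequences.

Now encode $N$ blocks, from the last to the first. In block $j$, the auxiliary message of user $1$
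consists of his $j$th actual message and the sequence of families of block $j+1$, which has already
been encoded. (In block $N$ this sequence is arbitrary.) The other users get their $j$th messages.
Only the letters are transmitted. They are preceded by a preamble of length $\lceil\log L\rceil$,
which tells user $1$ the families of the first block by means of two distinguishable letters.

Each user $i\ge2$ decodes as in the auxiliary scheme. Suppose that two transmitted words are
confusable for user $1$. Their preambles agree, so their first blocks have the same families.
Different members of a family do not touch, so these blocks also have the same sequence of values of
$U$. Hence they carry the same actual message and announce the same families for the second block.
By induction all the messages of user $1$ agree, so the scheme is valid. Letting $N\to\infty$, then
$n\to\infty$ and then $\epsilon\to0$ completes the proof.
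\end{proof}

\section{Chordal graphs and cographs - the upper bound}\label{s-upper}

We bound a weighted sum of the rates by a sum over the sets $S_a$ of Proposition \ref{p-family},
and then reduce this sum to a single letter. Below, $[\,\cdot\,]$ is the indicator of a statement.

\begin{definition}
A \emph{coverage function} on $\Sigma$ is a function on subsets $S\subseteq\Sigma$ of the form
\[
g(S)=\sum_{\emptyset\ne A\subseteq\Sigma}w(A)\,[A\cap S\ne\emptyset],\qquad w(A)\ge0 .
\]
If $g'$ is a coverage function on $\Sigma'$ with weights $w'$, then $g\otimes g'$ is the coverage
function on $\Sigma\times\Sigma'$ that has weight $w(A)w'(B)$ on each product $A\times B$, and no
other weights.
\end{definition}

The weights are determined by $g$, by M\"obius inversion, and coverage functions are subadditive.
The product above appears in the work of B\'erczi et al.\ \cite{BG}. We need three lemmas, which are
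proved in Appendix \ref{a-lemmas}.

\begin{lemma}\label{l-power}
Let $g,h$ be coverage functions on $\Sigma$ and let $0<\beta\le1$.
\begin{enumerate}
\item[(a)] The function $g^\beta$ is a coverage function.
\item[(b)] If $g^\beta\le h$, then $(g^{\otimes n})^\beta\le h^{\otimes n}$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l-entropy}
Let $\phi_1,\ldots,\phi_s$ be maps on $\Sigma$, each $\phi_j$ with $j<s$ being a function of
$\phi_{j+1}$. Let $b_1,\ldots,b_s$ be positive with sum $1$, and let $\omega$ be a positive function
on $\Sigma$ that is constant on the fibers of $\phi_1$. Apply the maps to words letter by letter,
and put $\omega(\bx)=\prod_t\omega(x_t)$. Define $\Phi_n(\emptyset)=0$ and, for nonempty
$S\subseteq\Sigma^n$,
\[
\log\Phi_n(S)=\max_{\bX}\Big(\EE\log\omega(\bX)+\sum_{j=1}^s b_jH(\phi_j(\bX))\Big),
\]
where $\bX$ ranges over the random words with values in $S$. Then $\Phi_1$ is a coverage function,
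and $\Phi_n\le\Phi_1^{\otimes n}$.
\end{lemma}

\begin{lemma}\label{l-packing}
Let $G$ be a chordal graph or a cograph on $\Sigma$, and let $g$ be a coverage function. Let
$\theta$ be the maximum of $\sum_{S\in T}g(S)$ over the independent families $T$ in $G$. Then every
independent family $\{S_a\}$ in $G^n$ satisfies
\[
\sum_a g^{\otimes n}(S_a)\le\theta^n .
\]
\end{lemma}

\begin{remark}
The hypothesis on $G_1$ enters only through Lemma \ref{l-packing}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t-main}(ii)]
Define $\widehat\RR$ in the same way as $\RR$, but allow negative coordinates. This set is closed,
convex, and preserved by lowering coordinates. Suppose that a feasible vector $R$ is not in $\RR$.
Then it is not in $\widehat\RR$, so there is a nonnegative vector $\lambda$ with
\begin{equation}\label{e-separate}
\lambda\cdot R>\sup_{R'\in\widehat\RR}\lambda\cdot R' .
\end{equation}
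All coordinates of vectors in $\widehat\RR$ are at most $\log k$, so \eqref{e-separate} survives a
small increase of the $\lambda_i$. We may thus assume that they are distinct and positive, and that
$\lambda_1=1$.

List the users as $\pi(1),\ldots,\pi(r)$ in decreasing order of $\lambda_i$, and let $\pi(j_0)=1$.
Put
\[
I_j=\{\pi(1),\ldots,\pi(j)\}\setminus\{1\},\qquad c_j=\lambda_{\pi(j)}-\lambda_{\pi(j+1)}>0,
\]
with $\lambda_{\pi(r+1)}=0$. The sets $I_j$ form a chain, and $\sum_{j\ge j_0}c_j=1$. Let
\[
\Lambda=\max_{(T,X)}\Big(\sum_{j<j_0}c_jH(Y_{I_j})+H(U\mid T)
+\sum_{j\ge j_0}c_jH(Y_{I_j}\mid U,T)\Big).
\]

We first check that $\Lambda$ is at most the supremum in \eqref{e-separate}. Take a maximizing pair
$(T,X)$, and write $Y_1=(T,U)$ and $Y_i=f_i(X)$ for $i\ge2$. Give user $\pi(j)$ the rate
$H(Y_{\pi(j)}\mid Y_{\pi(1)},\ldots,Y_{\pi(j-1)})$, and then subtract $H(T)$ from the rate of user
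$1$. By the chain rule, and since conditioning reduces entropy, the resulting vector $R'$ satisfies
\eqref{e-region}, with equality for every set of users of the form $\{\pi(1),\ldots,\pi(j)\}$. Hence
$R'\in\widehat\RR$ and $\lambda\cdot R'=\Lambda$. To reach a contradiction, it remains to show that
$\lambda\cdot R\le\Lambda$.

Fix $\epsilon>0$. For $j<j_0$ we have $H(Y_{I_j})=\inf_{\nu_j}\EE\log(1/\nu_j(Y_{I_j}))$, where
$\nu_j$ ranges over the strictly positive distributions on the values of $f_{I_j}$. Substitute this
in the definition of $\Lambda$. The resulting expression is continuous and convex in the $\nu_j$. It
is also continuous and concave in the distribution of $(T,X)$, which ranges over a simplex. By the
minimax theorem \cite{Si}, the maximum and the infimum can be exchanged. So there are $\nu_j$ such
that, with $\omega(x)=\prod_{j<j_0}\nu_j(f_{I_j}(x))^{-c_j}$, every pair $(T,X)$ satisfies
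\begin{equation}\label{e-linear}
\EE\log\omega(X)+H(U\mid T)+\sum_{j\ge j_0}c_jH(Y_{I_j}\mid U,T)\le\Lambda+\epsilon .
\end{equation}

The function $\omega$ depends only on $f_{I_{j_0}}$. Let $\Phi_n$ be given by Lemma \ref{l-entropy}
for this $\omega$, the maps $f_{I_j}$ and the coefficients $c_j$, $j\ge j_0$. In \eqref{e-linear}
take $T$ to be a fixed family. Maximizing over the distribution of $X$ given $U$, and then over that
of $U$, we get from \eqref{e-gibbs} that
\begin{equation}\label{e-single}
\sum_{S\in T}\Phi_1(S)\le2^{\Lambda+\epsilon}\qquad\mbox{for every independent family $T$ in $G_1$.}
\end{equation}

Now take any scheme of length $n$, with the sets $S_a$ of Proposition \ref{p-family}. Choose the
messages independently and uniformly. Let $\bX$ be the transmitted word, and let $\bX_a$ be
distributed as $\bX$ conditioned on $a_1=a$. The word $f_I(\bX)$ determines the messages of the
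users in $I$. Therefore $\sum_{i\in I}\log m_i$ is at most $H(f_I(\bX))$, and also at most
$H(f_I(\bX_a))$ for each $a$. Comparing with the product distributions $\nu_j^n$ gives
$\sum_{j<j_0}c_jH(f_{I_j}(\bX))\le\EE\log\omega(\bX)$. It follows that
\begin{align*}
\sum_i\lambda_i\log m_i
&=\log m_1+\sum_j c_j\sum_{i\in I_j}\log m_i\\
&\le\log m_1+\frac1{m_1}\sum_a\Big(\EE\log\omega(\bX_a)+\sum_{j\ge j_0}c_jH(f_{I_j}(\bX_a))\Big)\\
&\le\log m_1+\frac1{m_1}\sum_a\log\Phi_n(S_a)\\
&\le\log\sum_a\Phi_n(S_a)\;\le\;\log\sum_a\Phi_1^{\otimes n}(S_a)\;\le\;n(\Lambda+\epsilon).
\end{align*}
The last line uses, in this order, the concavity of the logarithm, Lemma \ref{l-entropy}, and Lemma
\ref{l-packing} with \eqref{e-single}. Thus $\lambda\cdot R\le\Lambda+\epsilon$ for every
$\epsilon>0$, as needed.
\end{proof}

\section{A clique minus a clique - beyond time sharing}\label{s-explicit}

Here we evaluate $\RR$ for $G_1=G_{k,d}$ and $G_2=\overline{G}_1$, where $2\le d<k$. A letter outside
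$\Sigma_d$ is adjacent in $G_1$ to all other letters. So an independent family either has a single
member, or consists of disjoint subsets of $\Sigma_d$.

Let $\tau$ be the probability that $T$ has a single member, and let $p=\Pr[X\notin\Sigma_d]\le\tau$.
When $T$ has a single member, it determines $U$. Otherwise $f_2(X)$ is constant and $U$ takes at
most $d$ values. Hence \eqref{e-region} implies
\begin{equation}\label{e-three}
R_1\le(1-\tau)\log d,\qquad R_2\le h_q(p),\qquad R_1+R_2\le(1-\tau)\log d+\tau h_q(p/\tau),
\end{equation}
where the last term is $0$ if $\tau=0$.

Conversely, let $0\le p\le\tau\le1$. With probability $\tau$ take $T=\{\Sigma\}$, and let $X$ be
uniform outside $\Sigma_d$ with conditional probability $p/\tau$ and uniform in $\Sigma_d$
otherwise. With probability $1-\tau$ let $T$ consist of the singletons of $\Sigma_d$, and let $X$ be
uniform in $\Sigma_d$. For this pair \eqref{e-region} is exactly \eqref{e-three}. By Theorem
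\ref{t-main}, a nonnegative vector is therefore feasible if and only if it satisfies \eqref{e-three}
for some $0\le p\le\tau\le1$.

\begin{proof}[Proof of Theorem \ref{t-explicit}]
The assumption on $d$ says that $2\le q<d$. Put $c=\log\frac{d-1}{q-1}>0$, so that
$h_q(p)=h_d(p)-cp$. The last inequality of \eqref{e-three} becomes
\begin{equation}\label{e-sum}
R_1+R_2\le(1-\tau)\log d+\tau h_d(p/\tau)-cp .
\end{equation}

Let $(R_1,R_2)$ be feasible, with parameters $p$ and $\tau$. Write $R_2=h_q(p_0)$ with
$p_0\in[0,1-1/q]$. Since $R_2\le h_q(p)$, we have $p\ge p_0$. As $h_d\le\log d$, inequality
\eqref{e-sum} gives
\[
R_1\le\log d-cp_0-h_q(p_0)=\log d-h_d(p_0).
\]

In the other direction, given $p\in[0,1-1/q]$, take $\tau=pd/(d-1)\in[p,1]$. Then
$\tau h_d(p/\tau)=\tau\log d$. So the vector $(\log d-h_d(p),h_q(p))$ satisfies \eqref{e-sum} and
the second inequality of \eqref{e-three} with equality. By concavity
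$h_d(p)\ge\tau h_d(p/\tau)=\tau\log d$, so it satisfies the first inequality as well.

Finally, $\delta=\log d-h_d(1-1/q)$ is positive because $q<d$. Time sharing between $(\log d,0)$ and
$(\delta,\log q)$ gives $(\alpha\log d+(1-\alpha)\delta,(1-\alpha)\log q)$, which proves the last
assertion.
\end{proof}

\begin{remark}
For $d\le q$, put $\beta=\log d/\log q\le1$. Then \eqref{e-three} gives
\[
R_1+\beta R_2=(1-\beta)R_1+\beta(R_1+R_2)\le(1-\tau)\log d+\beta\tau\log q=\log d ,
\]
which is the second assertion of Theorem \ref{t-weinstein}. For $d>q$, the rate $\log d-h_d(p)$ is
the Hamming bound for a fraction $p$ of errors, the bound that is also studied in \cite{ABP}. The
letters outside $\Sigma_d$ act on user $1$ as errors whose positions are known to the sender.
\end{remark}

\section{A noiseless second user - a wider class of graphs}\label{s-rho}

We use the weighted form of perfection \cite{Ch}. In a perfect graph with nonnegative vertex
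weights, the cliques can be given nonnegative weights such that each vertex is covered to at least
its own weight, and the total equals the maximum weight of an independent set.

\begin{proof}[Proof of Theorem \ref{t-rho}]
Write $G=G_1$ and let $0<\beta\le1$. Give each vertex $S$ of $B(G)$ the weight $|S|^\beta$. We get
weights $\mu(K)$ on the cliques $K$ of $B(G)$, of total at most $\theta_\beta(G)$. Say that $K$
\emph{accepts} a set $S\subseteq\Sigma$ if $S$ contains a member of $K$. Any two sets accepted by
$K$ touch, so $K$ accepts at most one connected component of $S$. Since $t\mapsto t^\beta$ is
subadditive, for every $S\subseteq\Sigma$
\begin{equation}\label{e-accept}
\sum_K\mu(K)\,[K\mbox{ accepts }S]\ge|S|^\beta .
\end{equation}

For $S\subseteq\Sigma^n$ and $\bx\in\Sigma^{n-1}$, let $S(\bx)=\{x:(x,\bx)\in S\}$. Let $S^K$ be the
set of those $\bx$ for which $K$ accepts $S(\bx)$. The triangle inequality in $\ell^{1/\beta}$,
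applied to the indicators of the sets $S^K$, together with \eqref{e-accept} gives
\[
\sum_K\mu(K)|S^K|^\beta
\ge\bigg(\sum_{\bx}\Big(\sum_K\mu(K)\,[\bx\in S^K]\Big)^{1/\beta}\bigg)^{\beta}
\ge\Big(\sum_{\bx}|S(\bx)|\Big)^\beta=|S|^\beta .
\]
If $S_1^K$ and $S_2^K$ touch in $G^{n-1}$, then $S_1$ and $S_2$ touch in $G^n$. Summing over an
independent family thus yields $\theta_\beta(G^n)\le\theta_\beta(G)\,\theta_\beta(G^{n-1})$.

In a scheme, each of the $m_1$ sets of Proposition \ref{p-family} has at least $m_2$ words, so
$m_1m_2^\beta\le\theta_\beta(G)^n$. Hence every feasible vector satisfies
\begin{equation}\label{e-beta}
R_1+\beta R_2\le\log\theta_\beta(G)\qquad\mbox{for all }0\le\beta\le1,
\end{equation}
the case $\beta=0$ following by continuity.

On the other hand, for a fixed family $T$ the vector $(H(U),H(X\mid U))$ is in $\RR$. By
\eqref{e-gibbs}, each inequality in \eqref{e-beta} is therefore attained in $\RR$. Also
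$(0,\log k)\in\RR$ and $\theta_1(G)=k$. A nonnegative vector outside $\RR$ is separated from it by
some $(\lambda_1,\lambda_2)\ge0$. If $\lambda_2\le\lambda_1$, this vector violates \eqref{e-beta} at
$\beta=\lambda_2/\lambda_1$, and otherwise it does so at $\beta=1$. So every nonnegative solution of
\eqref{e-beta} is in $\RR$, and is feasible by Theorem \ref{t-main}(i). The formula for $C_\rho$
follows.
\end{proof}

\section{Conclusions and open problems}\label{s-open}

When the only noisy user has a chordal graph or a cograph, it is optimal to tell this user an
independent family for each coordinate and then to treat him as deterministic. For a clique minus a
clique and its complement, with $d<k$, this improves on time sharing exactly when $d>(k+1)/2$. We
have not found the feasible vectors for an arbitrary $G_1$. That problem includes the Shannon
capacity, and by Proposition \ref{p-counter} other schemes are needed already for perfect graphs.

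\bigskip\noindent
The following questions are left open.
\begin{itemize}
\item Does Theorem \ref{t-main}(ii) hold for all weakly chordal graphs? They include both chordal
graphs and cographs. It is not enough for $B(G_1)$ to be perfect, as the second example in Appendix
\ref{a-examples} shows.
\item What is the $\rho$-capacity of the pentagon? This is the smallest graph to which Theorem
\ref{t-rho} does not apply.
\item What are the feasible vectors for two users whose graphs are both chordal?
\end{itemize}

\appendix

\section{Proofs of Lemmas \ref{l-power}, \ref{l-entropy} and \ref{l-packing}}\label{a-lemmas}

Part (a) of Lemma \ref{l-power} is a classical property of Bernstein functions, proved here for
completeness. Part (b) replaces one factor at a time, in the spirit of the comparison of channels by
K\"orner and Marton \cite{KM}.

\begin{proof}[Proof of Lemma \ref{l-power}]
(a) We may assume $\beta<1$. Let $w$ be the weights of $g$. For $z>0$, select each set $A$
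independently with probability $1-e^{-zw(A)}$, and let $p_z(B)$ be the probability that the union of
the selected sets is $B$. Then
\[
1-e^{-zg(S)}=\sum_{B\ne\emptyset}p_z(B)\,[B\cap S\ne\emptyset].
\]
For a constant $\kappa>0$ and all $t\ge0$ we have
$t^\beta=\kappa\int_0^\infty(1-e^{-zt})z^{-1-\beta}\,dz$. So $g^\beta$ is the coverage function with
weights $\kappa\int_0^\infty p_z(B)z^{-1-\beta}\,dz$. These are finite, as
$p_z(B)\le\min(1,zg(\Sigma))$ for $B\ne\emptyset$.

(b) By induction it suffices to show that if $g^\beta\le h$ on $\Sigma$ and $(g')^\beta\le h'$ on
$\Sigma'$, then $(g\otimes g')^\beta\le h\otimes h'$. Let $\mu$ be the weights of $h$, and $w'$ those
of $g'$. Fix $S\subseteq\Sigma\times\Sigma'$. For $A\subseteq\Sigma$ and $B\subseteq\Sigma'$, let
$S_A$ be the projection of $S\cap(A\times\Sigma')$ to $\Sigma'$, let $S^B$ be the projection of
$S\cap(\Sigma\times B)$ to $\Sigma$, and let $e(A,B)=[S\cap(A\times B)\ne\emptyset]$. Then
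\begin{align*}
(h\otimes h')(S)&=\sum_A\mu(A)h'(S_A)
\ge\sum_A\mu(A)\Big(\sum_Bw'(B)\,e(A,B)^{1/\beta}\Big)^\beta\\
&\ge\bigg(\sum_Bw'(B)\Big(\sum_A\mu(A)e(A,B)\Big)^{1/\beta}\bigg)^\beta
=\Big(\sum_Bw'(B)\,h(S^B)^{1/\beta}\Big)^\beta\\
&\ge\Big(\sum_Bw'(B)\,g(S^B)\Big)^\beta=(g\otimes g')(S)^\beta ,
\end{align*}
where the middle inequality is the triangle inequality in $L^{1/\beta}(w')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-entropy}]
We use induction on $s$. Define $\Psi_n(\emptyset)=0$ and, for nonempty $S$,
\[
\log\Psi_n(S)=\max_{\bX}\sum_{j\ge2}b_jH(\phi_j(\bX)),
\]
again over the random words in $S$. We claim that $\Psi_1$ is a coverage function and
$\Psi_n\le\Psi_1^{\otimes n}$. For $s=1$ this is clear, since $\Psi_n(S)=[S\ne\emptyset]$. For $s>1$
we have $\Psi_n=(\Phi_n')^{1-b_1}$, where $\Phi'_n$ is defined by the maps $\phi_2,\ldots,\phi_s$,
the coefficients $b_j/(1-b_1)$ and the weight function $1$. The claim then follows from the
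induction hypothesis and Lemma \ref{l-power}, with $g=\Phi_1'$, $\beta=1-b_1$ and $h=\Psi_1$.

Since $\phi_1$ is a function of every $\phi_j$ and the $b_j$ sum to $1$,
\[
\sum_{j}b_jH(\phi_j(\bX))=H(\phi_1(\bX))+\sum_{j\ge2}b_jH(\phi_j(\bX)\mid\phi_1(\bX)).
\]
Regard $\omega$ as a function of the value of $\phi_1$. Maximize first over the distribution of
$\bX$ given $\phi_1(\bX)$, and then apply \eqref{e-gibbs}. This gives
\begin{equation}\label{e-fibers}
\Phi_n(S)=\sum_{\by}\omega(\by)\,\Psi_n\big(S\cap\phi_1^{-1}(\by)\big).
\end{equation}
Let $w$ be the weights of $\Psi_1$. By \eqref{e-fibers}, $\Phi_1$ is the coverage function obtained
by placing weight $\omega(y)w(A)$ on $A\cap\phi_1^{-1}(y)$ for all $y$ and $A$, discarding empty
sets and adding the weights of equal ones. Expanding its $n$th power, we find
\[
\Phi_1^{\otimes n}(S)=\sum_{\by}\omega(\by)\,\Psi_1^{\otimes n}\big(S\cap\phi_1^{-1}(\by)\big).
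\]
By the claim and \eqref{e-fibers}, this is at least $\Phi_n(S)$.
\end{proof}

For chordal graphs we construct a fractional clique cover by the greedy method of Frank \cite{F}.

\begin{proof}[Proof of Lemma \ref{l-packing} for chordal graphs]
By Gavril's theorem \cite{G}, there are subtrees $\Gamma_x$, $x\in\Sigma$, of some tree, such that
distinct letters are adjacent exactly when their subtrees meet. Put
$\Gamma_S=\bigcup_{x\in S}\Gamma_x$. Two sets $S,S'$ touch if and only if $\Gamma_S$ meets
$\Gamma_{S'}$, and $\Gamma_S$ is a subtree when $S$ is connected. Root the tree, and call the node
of a subtree that is closest to the root its \emph{top}.

Going through the nodes by decreasing depth, give each node $v$ the least weight $\mu(v)\ge0$ such
that $\mu(\Gamma_S)\ge g(S)$ for all connected $S$ for which $\Gamma_S$ has top $v$. If $\mu(v)>0$,
then equality holds for one such set, say $Z_v$.

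Now go through the nodes by increasing depth. Select $Z_v$ whenever $\mu(v)>0$ and $v$ is not in the
subtree of a previously selected set. If two subtrees meet, then the deeper of their tops (or
either, in case of equal depth) lies in both. Hence the subtrees of the selected sets are disjoint,
and the selected sets are pairwise non-touching. These subtrees contain all nodes of positive
weight. So the total weight of the tree is the sum of $g(Z_v)$ over the selected sets, which is at
most $\theta$.

The function $h(S)=\mu(\Gamma_S)$ is the coverage function obtained by placing weight $\mu(v)$ on
the clique $Q_v=\{x:v\in\Gamma_x\}$ for each $v$. It is additive over the connected components of
$S$, while $g$ is subadditive, so $g\le h$ on all sets. By Lemma \ref{l-power}(b) with $\beta=1$, we
have $g^{\otimes n}\le h^{\otimes n}$. Each product $Q_{v_1}\times\cdots\times Q_{v_n}$ is a clique
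of $G^n$, and so meets at most one $S_a$. Therefore $\sum_ah^{\otimes n}(S_a)\le\theta^n$.
\end{proof}

For cographs we count dimensions instead. We use orthogonal representations, introduced by Lov\'asz
\cite{L}, and choose them generically, as Lov\'asz, Saks and Schrijver \cite{LSS} did in another
context.

\begin{proof}[Proof of Lemma \ref{l-packing} for cographs]
By continuity and homogeneity we may assume that the weights of $g$ are integers, not all zero.
Introduce $w(A)$ colors for each set $A$, and give these colors to every letter of $A$. Let $F(x)$
be the set of colors of $x$, and put $F(\bx)=F(x_1)\times\cdots\times F(x_n)$. For a set $S$ of
letters or words, let $F(S)$ be the union of these sets over its elements. Then $g(S)=|F(S)|$ for
$S\subseteq\Sigma$, and $g^{\otimes n}(S)=|F(S)|$ for $S\subseteq\Sigma^n$.

For nonempty $W\subseteq\Sigma$, define $\theta_W$ in the same way as $\theta$, using only subsets of
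$W$. Note that $\theta_W\ge|F(W)|$. Let $O(W,D)$ be the set of arrays $u=(u_{x,y})$ of vectors in
$\CC^D$, indexed by $x\in W$ and $y\in F(x)$, such that $u_{x,y}$ and $u_{x',y'}$ are orthogonal in
the Hermitian inner product whenever $x,x'$ are distinct and non-adjacent. Let $\overline O(W,D)$ be
its complex Zariski closure. That is, it is the common zero set of all polynomials in the
coordinates (not involving their conjugates) that vanish on $O(W,D)$.

The set $\overline O(W,D)$ is preserved by applying any $D\times D$ matrix $M$ to all the vectors.
Indeed, let a polynomial $P$ vanish on $O(W,D)$, and let $u\in O(W,D)$. Then $P(Mu)=0$ for all
unitary $M$. The unitary group is Zariski dense in the space of complex matrices, so $P(Mu)=0$ for
all $M$. Thus for each $M$ the polynomial $u\mapsto P(Mu)$ vanishes on $O(W,D)$, and hence on its
closure.

\medskip\noindent
\emph{Claim. If $D\ge\theta_W$, then for any vectors $v_y\in\CC^D$ the array $u_{x,y}=v_y$ lies in
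$\overline O(W,D)$.}
\medskip

We use induction on $|W|$, the case of one letter being trivial. An induced subgraph of a cograph is
a cograph, so $W$ splits into nonempty sets $W_1,W_2$ with either all edges or no edges between
them.

In the first case $O(W,D)=O(W_1,D)\times O(W_2,D)$ and $D\ge\theta_{W_i}$. The claim follows, since
the Zariski closure of a product is the product of the closures.

In the second case $D\ge\theta_W\ge\theta_{W_1}+\theta_{W_2}$. Choose orthogonal subspaces
$E_1,E_2\subseteq\CC^D$ of dimensions $\theta_{W_1},\theta_{W_2}$, and linearly independent vectors
$e^i_y\in E_i$ for $y\in F(W_i)$. Orthogonal arrays for $W_1$ in $E_1$ and for $W_2$ in $E_2$
together form an element of $O(W,D)$. So, by induction, $\overline O(W,D)$ contains the array with
$u_{x,y}=e^i_y$ for $x\in W_i$. The vectors $e^i_y$, for both values of $i$ together, are linearly
independent. Applying a matrix that maps each $e^i_y$ to $v_y$ proves the claim.

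Now take $W=\Sigma$ and $D=\theta$. For each $a$ and each $\by\in F(S_a)$, fix a word $\bx\in S_a$
with $\by\in F(\bx)$, and put
\[
z_{a,\by}(u)=u_{x_1,y_1}\otimes\cdots\otimes u_{x_n,y_n}\in(\CC^{\theta})^{\otimes n}.
\]
Since $\theta\ge|F(\Sigma)|$, the claim provides a point $u^*\in\overline O(\Sigma,\theta)$ with
$u^*_{x,y}=e_y$, where the $e_y$ are distinct standard basis vectors. For each $a$ the vectors
$z_{a,\by}(u^*)$, $\by\in F(S_a)$, are linearly independent. Let $P_a(u)$ be a maximal minor of the
matrix of the vectors $z_{a,\by}(u)$ that is nonzero at $u^*$, with $P_a=1$ if $F(S_a)$ is empty.

The polynomial $\prod_aP_a$ is nonzero at $u^*$, and so it is nonzero at some
$u\in O(\Sigma,\theta)$. For this $u$, the vectors $z_{a,\by}(u)$ with the same $a$ are linearly
independent. Those with different $a$ are orthogonal, because their words have distinct non-adjacent
letters in some coordinate. Hence $\sum_a|F(S_a)|\le\theta^n$.
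\end{proof}

\section{Examples in which the formula fails for perfect graphs}\label{a-examples}

We prove Proposition \ref{p-counter}. For $r=2$, the second inequality of \eqref{e-region} shows that
every vector in $\RR$ satisfies
\begin{equation}\label{e-total}
R_1+R_2\le\log\max_T\sum_{S\in T}|f_2(S)| .
\end{equation}
In both examples a scheme of length $2$ violates this bound.

\medskip\noindent
\emph{An even cycle.} Let $G_1$ be the cycle on $\mathbb{Z}_{10}$, and let $f_2(x)$ be the parity of
$x$. In an independent family, keep one letter of each parity that occurs in each member. No three
consecutive letters remain, since they would belong to the same member. So at most $6$ letters
remain, and the bound in \eqref{e-total} is at most $\log6$.

On the other hand, consider the ten squares $\{a,a+1\}\times\{3a,3a+1\}$, $a\in\mathbb{Z}_{10}$,
which form a packing of the kind studied in \cite{BM}. For $a\ne a'$, one of $a-a'$ and $3(a-a')$
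lies outside $\{0,\pm1,\pm2\}$, so the squares form an independent family in $G_1^2$. Each square
contains all four parity patterns. This gives a scheme for $(10,4)$, of total rate
$\frac12\log40>\log6$.

\medskip\noindent
\emph{The complement of a bipartite graph.} Here we split the task of distinguishing two words
between two complementary graphs, as in Alon's construction \cite{A}. Let $t$ be large,
$V=\{1,\ldots,t\}^2$ and $s=\lceil t/3\rceil$. A random coloring $\chi:V\times V\to\{1,2\}$ has a
monochromatic $s\times s$ rectangle with probability at most $2t^{4s}2^{-s^2}<1$. Fix a coloring
with no such rectangle.

The letters are $x^j_v$ and $z^j_v$, for $j\in\{1,2\}$ and $v=(v_1,v_2)\in V$. All pairs of letters
are adjacent in $G_1$, except the pairs $x^j_v,z^j_{v'}$ with $\chi(v,v')=j$. Let
$f_2(x^j_v)=f_2(z^j_v)=v_j$.

The letters $x^j_v$ form a clique, and so do the letters $z^j_v$. An independent family therefore
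has at most two members. If it has two, they define a monochromatic rectangle, so one of them has
fewer than $s$ letters. The bound in \eqref{e-total} is thus at most $\log(t+s-1)<\log(4t/3)$.

Now encode the messages $(1,v)$ by the word $x^1_vx^2_v$, and $(2,v)$ by the word $z^1_vz^2_v$. User
$2$ receives $v$, and user $1$ distinguishes $x^1_vx^2_v$ from $z^1_{v'}z^2_{v'}$ in coordinate
$\chi(v,v')$. This is a scheme for $(2,t^2)$, of total rate $\log(\sqrt2\,t)>\log(4t/3)$.

In this example $B(G_1)$ is perfect. Its vertices split into two cliques, namely the sets that
contain some letter $x^j_v$ and the sets that do not.

\begin{thebibliography}{99}

\bibitem{ABP} R. Ahlswede, L. A. Bassalygo and M. S. Pinsker, On the Hamming bound for nonbinary
localized-error-correcting codes, Problems Inform. Transmission 35 (1999), 117--124.

\bibitem{A} N. Alon, The Shannon capacity of a union, Combinatorica 18 (1998), 301--310.

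\bibitem{BM} L. D. Baumert, R. J. McEliece, E. Rodemich, H. C. Rumsey, R. Stanley and H. Taylor, A
combinatorial packing problem, in: Computers in Algebra and Number Theory, AMS, 1971, 97--108.

\bibitem{BG} K. B\'erczi, B. Geh\'er, A. Imolay, L. Lov\'asz, B. Maga and T. Schwarcz, Matroid
products via submodular coupling, arXiv:2411.02197.

\bibitem{CH} K. Cameron and P. Hell, Independent packings in structured graphs, Math. Program. 105
(2006), 201--213.

\bibitem{Ch} V. Chv\'atal, On certain polytopes associated with graphs, J. Combin. Theory Ser. B 18
(1975), 138--154.

\bibitem{F} A. Frank, Some polynomial algorithms for certain graphs and hypergraphs, in: Proc. Fifth
British Combinatorial Conference, 1975, 211--226.

\bibitem{G} F. Gavril, The intersection graphs of subtrees in trees are exactly the chordal graphs,
J. Combin. Theory Ser. B 16 (1974), 47--56.

\bibitem{GP} S. I. Gelfand and M. S. Pinsker, Capacity of a broadcast channel with one deterministic
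component, Problems Inform. Transmission 16 (1980), 17--25.

\bibitem{HS} S. Hu and O. Shayevitz, The $\rho$-capacity of a graph, IEEE Trans. Inform. Theory 63
(2017); arXiv:1607.07263.

\bibitem{KM} J. K\"orner and K. Marton, Comparison of two noisy channels, in: Topics in Information
Theory, North-Holland, 1977, 411--423.

\bibitem{L} L. Lov\'asz, On the Shannon capacity of a graph, IEEE Trans. Inform. Theory 25 (1979),
1--7.

\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver, Orthogonal representations and connectivity of
graphs, Linear Algebra Appl. 114/115 (1989), 439--454.

\bibitem{M} K. Marton, The capacity region of deterministic broadcast channels, in: Proc. Int. Symp.
Inform. Theory, 1977.

\bibitem{P} M. S. Pinsker, Capacity of noiseless broadcast channels, Problems Inform. Transmission
14 (1978), 97--102.

\bibitem{QCP} Y. Qiu, W. Chen and H. V. Poor, The deterministic broadcast channel revisited: a
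bipartite graph approach, arXiv:2609.23322.

\bibitem{S} C. E. Shannon, The zero error capacity of a noisy channel, IRE Trans. Inform. Theory 2
(1956), 8--19.

\bibitem{Si} M. Sion, On general minimax theorems, Pacific J. Math. 8 (1958), 171--176.

\bibitem{W} A. Weinstein, Simultaneous communication in noisy channels, IEEE Trans. Inform. Theory
57 (2011); arXiv:1005.1369.

\end{thebibliography}

\end{document}
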